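# An elementary construction of basic subspaces that are not unconditionally basic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a Banach space $X$ has an unconditional basis, and that the biorthogonal functionals of some Schauder basis of $X$ lie in a subspace $M\subset X^*$. Must $M$ also contain those of an unconditional basis? M. I. Ostrovskii showed that the answer is negative for every non-reflexive $X$. This note gives a short proof of his theorem. It uses James' reflexivity criterion, explicit bases of $c_0$ and $l_1$, and one gliding hump argument.

Terminology and elementary facts about bases and series are as in [LT]. Scalars may be real or complex, and $(e_n)$ denotes the unit vector basis of $c_0$ or $l_1$.

**1.** Definition 1 [O1]. A subspace $M\subset X^*$ is *basic* if $X$ has a Schauder basis whose biorthogonal functionals all lie in $M$. It is *unconditionally basic* if this basis can be chosen unconditional.

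The following is Theorem 1 of [O1]. (The later results of that paper concern the total property of bounded approximation. They are independent of it and are not treated here.)

**Theorem 1.** *If a Banach space $X$ has an unconditional basis and is not reflexive, then $X^*$ has a closed basic subspace that is not unconditionally basic.*

The proof in [O1], the only one I have found in the literature, consists of two separate arguments. For a boundedly complete basis it uses a modification of Zippin's construction [Z], a shrinking basis of $C(\omega^{\omega^2})$, and the Maurey–Rosenthal weakly null sequence with no unconditional subsequence [MR]. In the remaining case it quotes [DK, Theorem 3] and [O2, Theorem 1]. None of these five ingredients is needed below.

Proof. The first lemma is classical (see [J], [BP], [P]). Its proof is included for completeness.

**Lemma 1.** *$X$ is isomorphic to $X\oplus E$, where $E$ is $c_0$ or $l_1$.*

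Proof. It is enough to find bounded operators $R:E\to X$ and $Q:X\to E$ with $QR=I_E$, because then
$$X\simeq \ker Q\oplus E\simeq \ker Q\oplus E\oplus E\simeq X\oplus E .$$
Let $(x_i)$ be an unconditional basis of $X$. Choose $K$ so that multiplying the coordinates by scalars of modulus at most $1$ always gives an operator of norm at most $K$. By James' criterion ([J]; [LT, Theorem 1.b.5]), a space with a shrinking and boundedly complete basis is reflexive. So $(x_i)$ lacks one of these two properties.

In each case we find vectors $z_k$ supported on successive finite intervals of indices, and functionals $f_k$ with $f_k(z_k)=1$. Writing $P_k$ for the coordinate projection onto the $k$-th interval, we put
$$R(t_k)=\sum_k t_kz_k,\qquad Qx=(f_k(P_kx))_k .$$
Then $QRe_k=e_k$, and only boundedness has to be checked.

If $(x_i)$ is not shrinking, some $f\in X^*$ has norm greater than $1$ on every tail span. Hence we can choose $z_k$ with $\|z_k\|\le1$ and $f(z_k)=1$. Take $f_k=f$ and $E=l_1$. Then $\|R\|\le1$, and for suitable scalars $\theta_k$ of modulus $1$,
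$$\sum_{k\le m}|f(P_kx)|=f\Big(\sum_{k\le m}\theta_kP_kx\Big)\le K\|f\|\,\|x\| .$$

If $(x_i)$ is not boundedly complete, some divergent series $\sum a_ix_i$ has partial sums bounded by a constant $C$. Let $z_k$ be successive segments of this series with $\|z_k\|\ge\delta>0$. Choose $f_k$ with $f_k(z_k)=1$ and $\|f_k\|\le1/\delta$, and take $E=c_0$. Then $\|R\|\le KC$. Since $P_kx\to0$, the operator $Q$ maps into $c_0$, and $\|Q\|\le K/\delta$. ∎

Let $p(2),p(3),p(4),\dots$ be the sequence
$$1,\quad 1,2,\quad 1,2,3,\quad\dots$$
Thus $p(n)<n$, and $p$ takes every positive integer value infinitely often. Call a sequence $1=n_0<n_1<n_2<\dots$ a *branch* if $p(n_k)=n_{k-1}$ for all $k\ge1$.

**Lemma 2.** *Each of the spaces $c_0$ and $l_1$ has a bounded basis $(b_n)$ such that, for every branch, exactly one of the two sequences*
$$\sigma_m=\sum_{k=1}^m b_{n_k},\qquad \tau_m=\sum_{k=1}^m(-1)^kb_{n_k}$$
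*is bounded.*

Proof. In $c_0$ take the summing basis $b_n=e_1+\dots+e_n$. It is a basis because the functionals $t\mapsto t_n-t_{n+1}$ are biorthogonal to it and
$$\sum_{n\le N}(t_n-t_{n+1})b_n=\sum_{n\le N}t_ne_n-t_{N+1}b_N\longrightarrow t\qquad(t\in c_0).$$
Here $\|\sigma_m\|=m$ and $\|\tau_m\|=1$.

In $l_1$ take
$$b_1=e_1,\qquad b_n=e_n-e_{p(n)}\quad(n\ge2).$$
The vectors $b_1,\dots,b_n$ have the same span as $e_1,\dots,e_n$. For $y$ in the span of $b_1,\dots,b_{n-1}$ and any scalar $t$,
$$\|y+tb_n\|=\|y-te_{p(n)}\|+|t|\ge\|y\| .$$
So $(b_n)$ is a monotone basis. Along a branch $b_{n_k}=e_{n_k}-e_{n_{k-1}}$, which gives $\|\sigma_m\|=2$ and $\|\tau_m\|=2m$. ∎

We now finish the proof of the theorem. Its assertion is invariant under isomorphisms, so by Lemma 1 we may work in $Y=X\oplus E$. Let $(x_i)$ be a basis of $X$, and let $(b_n)$ be the basis of $E$ from Lemma 2. Then
$$x_1,\ b_1,\ x_2,\ b_2,\ \dots$$
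is a basis of $Y$. The closed linear span $M$ of its biorthogonal functionals is a basic subspace. Each of these functionals vanishes on all but at most one $b_n$, and $(b_n)$ is bounded. Therefore
$$\lim_{n}f(b_n)=0\qquad(f\in M). \tag{1}$$

Suppose that $Y$ has an unconditional basis $(u_i)$ with all $u_i^*\in M$, and put $A_iy=u_i^*(y)u_i$. Then
$$y=\sum_iA_iy\ \text{ unconditionally for each } y,\qquad \lim_n\|A_ib_n\|=0\ \text{ for each } i. \tag{2}$$

Starting from $n_0=1$ and $r_0=0$, we choose $n_k$ and $r_k$ in turn. There are infinitely many $n$ with $p(n)=n_{k-1}$. By (2), one of them, $n_k$, satisfies
$$\sum_{i\le r_{k-1}}\|A_ib_{n_k}\|\le2^{-k}. \tag{3}$$
The signed tails of an unconditionally convergent series tend to zero uniformly in the signs. So there is $r_k>r_{k-1}$ such that
$$\Big\|\sum_{i>r_k}\pm A_ib_{n_k}\Big\|\le2^{-k}\quad\text{for all choices of signs}. \tag{4}$$
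The sequence $(n_k)$ so obtained is a branch.

Set $\varepsilon_i=(-1)^k$ for $r_{k-1}<i\le r_k$. The operator $Uy=\sum_i\varepsilon_iA_iy$ is bounded by the Banach–Steinhaus theorem. In the expansion
$$Ub_{n_k}-(-1)^kb_{n_k}=\sum_i\big(\varepsilon_i-(-1)^k\big)A_ib_{n_k}$$
the terms with $r_{k-1}<i\le r_k$ vanish. By (3) and (4), this vector has norm at most $4\cdot2^{-k}$. Summing over $k\le m$, first directly and then with the factors $(-1)^k$, gives
$$\|U\sigma_m-\tau_m\|\le4,\qquad \|U\tau_m-\sigma_m\|\le4 .$$
Hence $(\sigma_m)$ is bounded if and only if $(\tau_m)$ is. This contradicts Lemma 2, so $M$ is not unconditionally basic. ∎

**Remarks.** 1. For $c_0$, arbitrary subsequences would serve as well as branches. For $l_1$ they would not, since every seminormalized basic sequence in $l_1$ has an unconditional subsequence. However, a gliding hump only needs infinitely many candidates at each step, so it can be made to follow a branch. This is what allows a telescoping sum to replace the Maurey–Rosenthal theorem.

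2. The individual devices are known. The gliding hump is that of Bessaga and Pełczyński [BP]. The use of branches in place of subsequences follows Odell and Schlumprecht [OS], and Johnson and Zheng [JZ] applied it to unconditionality. The basis $e_n-e_{p(n)}$ is an instance of the retractional bases of Lipschitz-free spaces [HN, Theorem 13], whose conditionality is studied by means of chains in [N]. The biorthogonal functionals of the summing basis span a hyperplane of the kind used in the second case of the proof in [O1], so no novelty is claimed for that choice.

**2.** The same subspace $M$ also excludes the unconditional version of linear operational bases.

Definition 2. Call $M\subset X^*$ *unconditionally quasibasic* if there are bounded finite-rank operators $A_i:X\to X$ with $\operatorname{im}A_i^*\subset M$ such that $x=\sum_iA_ix$ unconditionally for every $x\in X$.

**Theorem 2.** *For a Banach space $X$ with an unconditional basis, the following are equivalent:*

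*(a) $X$ is reflexive;*

*(b) every closed basic subspace of $X^*$ is unconditionally basic;*

*(c) every closed basic subspace of $X^*$ is unconditionally quasibasic.*

Proof. A basic subspace is total, and for reflexive $X$ the only closed total subspace of $X^*$ is $X^*$ itself. So (a) implies (b), which clearly implies (c).

If $X$ is not reflexive, take $Y\simeq X$ and $M$ as in the proof of Theorem 1. Suppose that operators $A_i$ on $Y$ satisfy Definition 2. Each $A_i$ is a finite sum of operators $y\mapsto f(y)v$ with $f\in M$ and $v\in Y$, so (2) holds by (1). The contradiction above used no property of the $A_i$ other than (2). Hence (c) fails. ∎
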